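\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\nb}{ne}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\allowdisplaybreaks

\title{Minimax Optimal Bayesian Graph Selection for Gaussian Graphical Models from a Single Glauber Trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recovering the graph of a Gaussian graphical model from dependent observations is a basic problem in high-dimensional statistics. We consider data that form one trajectory of the Glauber dynamics, started at an arbitrary point. Suppose there are $p$ variables, the degrees are at most $d$, and the non-zero partial correlations are at least $\kappa$ in absolute value. Order $p\kappa^{-2}\log p$ updates are known to be necessary. The best upper bound that is uniform in the precision matrix and the starting point is larger by a factor $d^4$, apart from logarithms, and closing the gap is an open problem. We use the node-wise factorization of a spike and slab posterior to show that (a) for every $d$ and $\kappa\le1/2$, the lower bound is attained up to a universal constant once $p$ is large enough, and (b) order $pd^2\kappa^{-2}\log(p/\kappa)$ updates suffice for every $p$. No condition is placed on the mixing time, the eigenvalues or the starting point. The optimal rate is thus free of the degree, which is not the case for independent samples.
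\end{abstract}

\section{Introduction}

Graph selection for Gaussian graphical models is usually studied with independent observations. In many networked systems, however, the variables change one at a time in response to their neighbors, and only a single history is recorded. The standard model for such data is the Glauber dynamics, or random-scan Gibbs sampler. Structure learning from this dynamics was first studied for Ising models by \citet{BGS}, and for Gaussian models by \citet{TRD}.

Consider a precision matrix $\Omega$ on $p$ variables whose graph has maximum degree at most $d$, and whose non-zero partial correlations are at least $\kappa$ in absolute value. These conditions allow $\Omega$ to be arbitrarily close to singular. The chain may then be far from equilibrium during the whole period of observation, so it cannot be thinned into nearly independent samples. The question is how many updates are needed to recover the graph.

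Order $p\kappa^{-2}\log p$ updates are necessary \citep{SWMM}. There are two approaches to upper bounds that avoid mixing. The first tests each edge using short patterns of updates. In this way \citet{SWMM} obtain a guarantee that scales as $\kappa^{-5}$, and they pose the problem of closing the gap to the lower bound. The second searches over candidate neighborhoods, as \citet{MVL} do for independent data. With this approach \citet{TD} obtain the best bounds known to us. Up to logarithmic factors, they need $pd^2\kappa^{-2}$ updates if the bound may depend on the conditioning of $\Omega$ and on the starting point, and $pd^4\kappa^{-2}$ updates if it may not. Some dependence on $d$ might seem unavoidable. Indeed, for $\kappa=1/2$ one needs at least order $d\log(p/d)/\log(1+d)$ independent samples \citep{WWR}.

On the Bayesian side, \citet{CKG} prove strong selection consistency for Gaussian DAG models with a known ordering and independent data. Their key idea is that a spike and slab prior makes the marginal likelihood a product over nodes. Nodes at which a competing model agrees with the truth cancel from the posterior ratio. The prior on the sparsity pattern need not be a product, or even have a closed form, provided that it can be controlled through the discrepancy between the two models. We apply this idea to a Glauber trajectory, which is a Gaussian DAG model ordered by time.

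Our main result (Theorem \ref{thm:main}) is that a posterior of this type concentrates on the true graph after
\[
C p\left\{\kappa^{-2}\log p+\kappa^{-2}d^2\log(2d/\kappa)+d^{14}\right\}
\]
updates, uniformly in $\Omega$ and the starting point. Hence, for all $d$, all $\kappa\le1/2$ and all large $p$, the minimax trajectory length is $p\kappa^{-2}\log p$ up to universal constants (Theorem \ref{thm:minimax}). A second bound for the same posterior (Theorem \ref{thm:moderate}) replaces $d^4$ by $d^2$ in the uniform guarantee of \citet{TD}, for every $p$. These are statements about information. We do not give an efficient algorithm.

At the optimal length a node may be updated far fewer than $d\log p$ times, so a union bound over its candidate neighborhoods is not available. We therefore depart from \citet{CKG} and bound the factors of the posterior ratio jointly. The graphs that can occur have low entropy, which we measure by a subgraph of large girth in the set of wrong edges. An inequality for the Dirichlet form of the chain shows that every edge of this subgraph carries its own share of information. A determinant supermartingale then transfers this conclusion from equilibrium to an arbitrary starting point.

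Section \ref{sec:prelim} contains background and the slab. Section \ref{sec:model} specifies the hierarchical model. The consistency results are in Sections \ref{sec:cons} and \ref{sec:moderate}, and the proofs are in Section \ref{sec:proofs}. Section \ref{sec:disc} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

This section describes the sampling model, fixes notation and introduces the prior on the regression coefficients.

\subsection{Glauber Dynamics as a Gaussian DAG Model}

The graph $G_0$ of a positive definite $p\times p$ matrix $\Omega$ has an edge $ij$ whenever $i\ne j$ and $\Omega_{ij}\neq0$. For $1\le d<p$ and $0<\kappa<1$, let $\mathcal P(p,d,\kappa)$ be the class of $\Omega$ for which $G_0$ has maximum degree at most $d$ and $|\Omega_{ij}|\ge\kappa(\Omega_{ii}\Omega_{jj})^{1/2}$ on every edge. Put $\sigma_i^2=1/\Omega_{ii}$, $\beta_{ii}=0$ and $\beta_{ij}=-\Omega_{ij}/\Omega_{ii}$ for $j\ne i$.

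The dynamics starts at a point $X^0=x\in\mathbb R^p$. At time $t=1,\ldots,N$ a label $I_t$ is drawn uniformly from $\{1,\ldots,p\}$, and the coordinate $i=I_t$ is replaced by
\begin{equation}\label{eq:glauber}
X_i^t=\beta_i^TX^{t-1}+\sigma_i\xi_t,\qquad \xi_t\sim N(0,1).
\end{equation}
The other coordinates do not change. All labels and innovations are independent. We observe the trajectory $\bm X$ and the \emph{schedule} $I=(I_t)$, and we call $n=N/p$ the number of sweeps. Following \citet{TD}, let $N^*(p,d,\kappa)$ be the least $N$ for which some estimator, which may depend on $d$ and $\kappa$, equals $G_0$ with probability at least $2/3$ for every $\Omega\in\mathcal P(p,d,\kappa)$ and every $x$.

Given the schedule, the successive new values form a Gaussian DAG model. The parents of an update are the latest values of the neighbors. Suppose that node $i$ is updated $n_i$ times. Collect its new values in a vector $y_i$, and the states preceding these updates in the rows of a matrix $\bm X_i$. The likelihood is proportional to $\prod_iL_i(\beta_i,\sigma_i)$, where
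\[
L_i(\gamma,s)=s^{-n_i}\exp\left\{-\frac{\|y_i-\bm X_i\gamma\|^2}{2s^2}\right\}.
\]

\subsection{Notations}

The letters $c$ and $C$ denote positive universal constants that may change from line to line. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\mathrm{Id}$ for an identity matrix. The set of neighbors of $i$ in a graph $G$ is $\nb_i(G)$, and $\bm X_{i,A}$ consists of the columns of $\bm X_i$ indexed by $A$.

For a vector $Y$ that is Gaussian given the schedule, let $\Phi(Y)=\log\det\{\mathrm{Id}+\Cov(Y\mid I)\}$. Then $\E(e^{-\|Y\|^2/2}\mid I)\le e^{-\Phi(Y)/2}$, with equality if $Y$ is centered. We use the following standard consequences of Fischer's inequality and the concavity of $\log\det$:
\begin{equation}\label{eq:Phi}
\begin{gathered}
\Phi(Y)\le\Phi(Y,Y')\le\Phi(Y)+\Phi(Y'),\qquad \Phi(Y+Y')\le2\Phi(Y)+2\Phi(Y'),\\
\Phi(AY)\le\Phi(\|A\|Y),\qquad \Phi(aY)\ge a^2\Phi(Y)\quad(0\le a\le1),\\
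\Phi(Y)\le r\log\{1+\tr\Cov(Y\mid I)/r\}\le\tr\Cov(Y\mid I).
\end{gathered}
\end{equation}
Here $A$ may depend on the schedule, and $r>0$ is any upper bound on the rank of $\Cov(Y\mid I)$.

\subsection{Spike and Slab Prior on the Coefficients}

Let $G$ be a graph, and let $s=(s_1,\ldots,s_p)$ be a vector of working standard deviations. Fix $i$, and put $A=\nb_i(G)$ and $S_A=\mathrm{diag}(s_j:j\in A)$. The coefficients $\gamma_j$ with $j\notin A$ are set to zero. The others receive the slab measure
\begin{equation}\label{eq:slab}
\Pi_i(d\gamma\mid G,s)=s_i^{-|A|}\det\big(S_A^2+\bm X_{i,A}^T\bm X_{i,A}\big)^{1/2}\prod_{j\in A}1\left\{\frac{\kappa}{128}\le\frac{|\gamma_j|s_j}{s_i}\le128\right\}d\gamma_j .
\end{equation}
This slab is non-local in the sense of \citet{JR}. We do not normalize it. The determinant offsets the size of the design, which has no bound when the starting point is arbitrary.

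\section{Model Specification}\label{sec:model}

We now specify the prior on graphs and the posterior, and state the two lemmas on which the analysis rests.

\subsection{Prior on the Graph}

Let $k=\lfloor\kappa^{-2}\rfloor$. Let $\mathcal G$ be the set of graphs of maximum degree at most $d$ in which no vertex has more than $k$ pairwise non-adjacent neighbors. We give $G$ the uniform prior on $\mathcal G$.

The true graph belongs to $\mathcal G$. Indeed, if $J$ is a set of pairwise non-adjacent neighbors of $i$, then positivity of a Schur complement gives $\sum_{j\in J}\Omega_{ij}^2/(\Omega_{ii}\Omega_{jj})<1$. \citet{KKMM} have a related degree bound for attractive models.

\subsection{Hierarchical Model Formulation}

Each $s_i$ is given counting measure on the integer powers of $2$. As in \citet{MMW} and \citet{LLL}, we combine a data-dependent slab with a fractional likelihood. With $\alpha=2^{-8}$, the generalized posterior is
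\begin{equation}\label{eq:post}
\pi(G,s\mid\bm X)\propto1\{G\in\mathcal G\}\prod_{i=1}^pM_i(G,s),\qquad M_i(G,s)=\int L_i(\gamma,s_i)^\alpha\,\Pi_i(d\gamma\mid G,s),
\end{equation}
and $\pi(G\mid\bm X)$ is its marginal. The normalizing constant is finite on the events constructed in our proofs.

Rescaling a coordinate together with its grid of scales does not affect the posterior of $G$. \emph{In the analysis we therefore take $\Omega_{ii}=1$}, and each $s_i$ ranges over a geometric grid of ratio $2$. Define
\[
Z=\{i:s_i\notin(1/8,8)\},\qquad z=|Z|,\qquad\ell(s)=\sum_{i\in Z}|\log s_i|\ge z .
\]
Let $\tilde s$ be obtained from $s$ by replacing $s_i$, for each $i\in Z$, with the grid point in $[1,2)$. Let $D$ be the set of edges that lie in exactly one of $G$ and $G_0$. Let $U$ consist of the endpoints of edges in $D$, the vertices of $Z$, and the neighbors of $Z$ in $G\cup G_0$. The factors outside $U$ cancel, so the posterior ratio of $(G,s)$ to $(G_0,\tilde s)$ is
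\begin{equation}\label{eq:PR}
PR(G,s)=\prod_{i\in U}\frac{M_i(G,s)}{M_i(G_0,\tilde s)}.
\end{equation}

We measure the discrepancy by a subgraph of $D$. Put $\eta=\max(\kappa,1/d)$, $K=\lceil\eta^{-2}\rceil$ and $R=\lceil3\log_2d\rceil+R_0$, where the universal integer $R_0\ge4$ is fixed in Lemma \ref{lem:energy}. For each pair $(G,Z)$, fix a set $F\subset D$ of edges with no endpoint in $Z$ that is maximal subject to the following conditions:
\begin{enumerate}
\item[(F1)] every degree in $F$ is at most $K$;
\item[(F2)] $F$ has no cycle of length at most $2R$;
\item[(F3)] no two $F$-neighbors of a vertex are adjacent in $G_0$.
\end{enumerate}
Write $q=|F|$. This is a variant of the greedy spanner of \citet{ADDJS}. The first lemma bounds the prior mass at a given discrepancy.

\begin{lemma}\label{lem:count}
We have $|U|\le(2d+1)(2q+z)$. In particular, $q=z=0$ only if $G=G_0$. The number of pairs $(G,Z)$ with $G\in\mathcal G$ and given values of $q$ and $z$ is at most $\exp\{C(q+kz)(\log p+d^2)\}$.
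\end{lemma}

Write $X^t=m^t+W^t$. Here $m$ follows (\ref{eq:glauber}) from $x$ without noise, so that it is determined by the schedule, and $W$ follows (\ref{eq:glauber}) from $0$. Define the events
\[
\mathcal A=\{n/2\le n_i\le2n\text{ for all }i\},\qquad \mathcal B=\{|\xi_t|\le n\text{ and }|W_i^t|\le n^2\text{ for all }i,t\}.
\]
For a $p\times p$ matrix $\delta$ with rows $\delta_i^T$, let
\[
o_t=\delta_{I_t}^TX^{t-1},\qquad \varphi(\delta)=\Phi(o_1,\ldots,o_N).
\]
The quantity $\varphi(\delta)$ measures the information against the perturbation $\delta$ of $\beta$. It is a function of the schedule, and it does not depend on $x$. Let $\Delta(G,s)$ be the set of $\delta$ such that $\beta_i+\delta_i$ lies in the support of $\Pi_i(\cdot\mid G,s)$ for $i\in U\setminus Z$, and $\delta_i=0$ for all other $i$.

\begin{lemma}\label{lem:ratio}
If $n\ge C(d^2+\kappa^{-1})$, then on $\mathcal A$, for all $G\in\mathcal G$ and all $s$,
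\[
\E\{1_{\mathcal B}PR(G,s)\mid I\}\le n^{Cd|U|}\exp\Big\{-cn\ell(s)-c\inf_{\delta\in\Delta(G,s)}\varphi(\delta)\Big\}.
\]
\end{lemma}

\section{Model Selection Consistency}\label{sec:cons}

The results of this section are non-asymptotic, so $p$, $d$ and $\kappa$ may all vary with $N$. Fix $0<\epsilon\le1/3$, and let $C_0$ be a sufficiently large universal constant.

\subsection{Assumptions}

\begin{assumption}\label{as:1}
The data follow (\ref{eq:glauber}) with $\Omega\in\mathcal P(p,d,\kappa)$ and an arbitrary $x\in\mathbb R^p$.
\end{assumption}
\noindent
This is the model class of \citet{TD}. It involves no eigenvalue, incoherence or mixing condition.

\begin{assumption}\label{as:2}
$n\ge C_0\big[\kappa^{-2}\{\log(p/\epsilon)+d^2\log(2d/\kappa)\}+d^{14}\big]$.
\end{assumption}
\noindent
The only term that grows with $p$ does not involve $d$. We have not optimized the constants or the exponent $14$.

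\subsection{Strong Model Selection Consistency}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:1} and \ref{as:2},
\[
\Pp\{\pi(G_0\mid\bm X)\ge1-\epsilon\}\ge1-\epsilon .
\]
\end{theorem}

A graph with posterior probability above $1/2$ is the posterior mode $\hat G=\arg\max_G\pi(G\mid\bm X)$. This gives a guarantee for a point estimate.

\begin{cor}\label{cor:mode}
Under Assumptions \ref{as:1} and \ref{as:2}, $\Pp(\hat G=G_0)\ge1-\epsilon$.
\end{cor}

\subsection{The Minimax Trajectory Length}

\begin{theorem}\label{thm:minimax}
Suppose that $\kappa\le1/2$, $p\ge8$ and $\log p\ge d^2\log(2d/\kappa)+\kappa^2d^{14}$. Then
\[
c\,\frac{p\log p}{\kappa^2}\le N^*(p,d,\kappa)\le C\,\frac{p\log p}{\kappa^2}.
\]
\end{theorem}

\begin{remark}
The lower bound is known \citep{SWMM}, and we include its short proof only for completeness. The upper bound has no counterpart for independent data. Take $\kappa=1/2$ and let $p\to\infty$. Then $C\log p$ sweeps suffice for every fixed $d$, while at least $cd\log p/\log(1+d)$ independent samples are necessary by \citet{WWR}. A sweep and an independent sample each reveal $p$ new values of the variables, so the advantage of dynamic data grows without bound with the degree.
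\end{remark}

\section{Results for Moderate Dimension}\label{sec:moderate}

When $p$ is not large, the term $d^{14}$ can dominate Assumption \ref{as:2}. The same posterior satisfies a second bound that covers this range.

\begin{assumption}\label{as:3}
$n\ge C_0\,d^2\kappa^{-2}\log\{p/(\kappa\epsilon)\}$.
\end{assumption}

\begin{theorem}\label{thm:moderate}
Theorem \ref{thm:main} and Corollary \ref{cor:mode} also hold under Assumptions \ref{as:1} and \ref{as:3}.
\end{theorem}

\begin{remark}
This is the rate of the first bound of \citet{TD}, without its dependence on the conditioning of $\Omega$ and on $x$. It improves their uniform bound by a factor $d^2$, up to logarithms.
\end{remark}

\section{Proofs}\label{sec:proofs}

We first prove the two lemmas of Section \ref{sec:model}. We then bound $\varphi(\delta)$ from below, and finally sum the posterior ratios. Throughout, $\Sigma=\Omega^{-1}$, the vectors $e_l$ form the standard basis, and $n$ exceeds a large universal constant.

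A noiseless update of node $l$ is the map $P_l=\mathrm{Id}-e_le_l^T\Omega$. It is an orthogonal projection for the norm $\|v\|_\Omega=(v^T\Omega v)^{1/2}$. Given any schedule, the law $N(0,\Sigma)$ is stationary, and the stationary chain is the sum of $W$ and an independent noiseless chain. Each of these two processes therefore has covariance at most $\Sigma$. It follows that a jump of $W$ has variance at most $2$, and a jump of that noiseless chain has variance at most $1$. On $\mathcal A$, the conditional standard deviation of $W_i^t$ is thus at most $3n$. Binomial and Gaussian tail bounds now give, under Assumption \ref{as:2} or \ref{as:3},
\begin{equation}\label{eq:events}
\Pp(\mathcal A\cap\mathcal B)\ge1-\epsilon/3 .
\end{equation}

\subsection{Proofs of Lemmas \ref{lem:count} and \ref{lem:ratio}}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Let $V(F)$ be the set of endpoints of edges in $F$. Let $Y$ consist of $Z$ and the vertices of $F$-degree $K$, so that $|Y|\le z+2q/K$. An edge of $D\setminus F$ that avoids $Y$ would violate (F2) or (F3) if it were added to $F$. Hence it has an endpoint in $V(F)$, and its endpoints are within distance $2R$ in $F\cup G_0$. In particular, every edge of $D$ meets $V(F)\cup Z$. Since $G\cup G_0$ has maximum degree at most $2d$, the bound on $|U|$ follows.

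There are at most $p^{2q+z}$ choices of $(F,Z)$. Given these, we specify the edges of $D$ that avoid $Y$ by listing, for each vertex of $V(F)$, at most $2d$ vertices from a ball of size at most $(2d+1)^{2R}$. This can be done in at most $\exp\{CqdR\log(2d)\}\le e^{Cqd^2}$ ways, and it determines $G$ outside $Y$.

Now add the vertices of $Y$ one at a time, and put $k'=\min(k,d)\le K$. Among the vertices already placed, the neighbors of the new vertex contain a maximal independent set of size at most $k'$. Every other such neighbor is adjacent to that set by an edge that is already known. There are therefore at most $(p+1)^{k'}(k'd+1)^d$ choices for each new vertex. The claim follows because $k'|Y|\le kz+2q$ and $|Y|\le z+2q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ratio}]
Condition on a schedule in $\mathcal A$, and let $\varepsilon_i=y_i-\bm X_i\beta_i$.

\emph{The denominator.} Let $A=\nb_i(G_0)$ and $V=\bm X_{i,A}^T\bm X_{i,A}$. All scales in $\tilde s$ lie in $(1/8,8)$. Hence the slab has density at least $64^{-d}\det(\mathrm{Id}+V)^{1/2}$ on the ellipsoid $\beta_i+\{v\in\mathbb R^A:v^T(\mathrm{Id}+V)v\le2^{-26}\kappa^2\}$. This ellipsoid has volume at least $n^{-Cd}\det(\mathrm{Id}+V)^{-1/2}$. It is symmetric about $\beta_i$, so Jensen's inequality gives
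\[
M_i(G_0,\tilde s)\ge n^{-Cd}L_i(\beta_i,\tilde s_i)^\alpha .
\]

\emph{The likelihood ratios.} For $i\in U$ fix $\gamma_i$ in the support of $\Pi_i(\cdot\mid G,s)$, and put
\[
\mu_i=\bm X_i(\gamma_i-\beta_i),\qquad r_i=\{L_i(\gamma_i,s_i)/L_i(\beta_i,\tilde s_i)\}^\alpha .
\]
If $i\notin Z$, then $a_i=\alpha/s_i^2$ lies in $[2^{-14},1/4]$, and
\begin{equation}\label{eq:r1}
r_i\le\mathcal L_i^{1/2}\exp(-2^{-16}\|\mu_i\|^2),\qquad\mathcal L_i=\exp(2a_i\varepsilon_i^T\mu_i-2a_i^2\|\mu_i\|^2).
\end{equation}
If $i\in Z$, then for $\xi\sim N(0,1)$ and any real $\mu$,
\[
\E\Big[(2/s_i)^{2\alpha}\exp\Big\{\alpha\xi^2-\frac{\alpha(\xi-\mu)^2}{2s_i^2}\Big\}\Big]\le\frac{(2/s_i)^{2\alpha}}{(1-2\alpha+\alpha s_i^{-2})^{1/2}}\le e^{-\alpha|\log s_i|/3}.
\]
To check the last step for $s_i\ge8$, bound the middle term by $(2e/s_i)^{2\alpha}$. For $s_i\le1/8$, Bernoulli's inequality gives $s_i^{-6\alpha}\le1+6\alpha(s_i^{-1}-1)\le1-2\alpha+\alpha s_i^{-2}$, so the middle term is at most $(4s_i)^\alpha$. Since $L_i(\beta_i,\tilde s_i)\ge2^{-n_i}e^{-\|\varepsilon_i\|^2/2}$, we obtain
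\begin{equation}\label{eq:r2}
r_i\le\mathcal L_i^{1/2}\exp\Big\{-\frac{\alpha n_i|\log s_i|}{6}-\frac{\alpha\|\varepsilon_i-\mu_i\|^2}{4s_i^2}\Big\}.
\end{equation}
In both cases $\mathcal L_i$ is a product, over the updates of $i$, of factors whose conditional mean given the past is at most one. Different nodes are updated at different times, so $\E(\prod_{i\in U}\mathcal L_i\mid I)\le1$.

\emph{The numerator.} Now let $A=\nb_i(G)$. Let $\Lambda_i$ be $n$ times the product of $\max(s_l,1/s_l)$ over the $l\in Z$ that equal $i$ or are adjacent to it in $G\cup G_0$. Let $\bm m_i$ be the version of $\bm X_i$ formed from $m$. On $\mathcal B$, the quantities $\|\gamma_i\|$, $\|\varepsilon_i\|$, $\|\bm X_{i,A}-\bm m_{i,A}\|$ and $\|\mu_i-\bm m_i(\gamma_i-\beta_i)\|$ are at most $\Lambda_i^C$. Multiply the slab density by $\exp(-2^{-17}\|\mu_i\|^2)$ if $i\notin Z$, and by $\exp\{-\alpha\|\varepsilon_i-\mu_i\|^2/(4s_i^2)\}$ if $i\in Z$. On $\mathcal B$ the result is at most
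\[
\Lambda_i^{Cd}\det(\mathrm{Id}+\bm m_{i,A}^T\bm m_{i,A})^{1/2}\exp\big[-\Lambda_i^{-C}\{\|\bm m_i(\gamma_i-\beta_i)\|^2+\|\gamma_i\|^2\}\big].
\]
This function is non-random given the schedule. Its integral over $\mathbb R^A$ is at most $\Lambda_i^{Cd}$, whatever the size of $m$.

It remains to take the expectation of the other factors in (\ref{eq:r1}) and (\ref{eq:r2}), for fixed $(\gamma_i)$. Let $\delta\in\Delta(G,s)$ have rows $\gamma_i-\beta_i$ on $U\setminus Z$, so that $\sum_{i\in U\setminus Z}\|\mu_i\|^2=\|o\|^2$. By the Cauchy--Schwarz inequality and (\ref{eq:Phi}),
\[
\E\Big\{\exp(-2^{-17}\|o\|^2)\prod_{i\in U}\mathcal L_i^{1/2}\;\Big|\;I\Big\}\le e^{-c\varphi(\delta)}.
\]
Finally, $\prod_{i\in U}\Lambda_i^{Cd}\le n^{Cd|U|}e^{Cd^2\ell(s)}$. Since $n\ge Cd^2$, the last factor is absorbed by the factor $e^{-\alpha n\ell(s)/12}$ from (\ref{eq:r2}). Fubini's theorem completes the proof.
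\end{proof}

\subsection{The Information against a Fixed Perturbation}

In this subsection $\delta$ has zero diagonal and at most $2d$ non-zero entries in each row and each column. Put $a_0=2^{-28}$. A \emph{witness of level} $\rho\in[1/d,1]$ for $\delta$ is a non-empty set $E$ of ordered pairs such that:
\begin{enumerate}
\item[(W1)] $a_0\rho\le|\delta_{ij}|\le1$ for all $(i,j)\in E$;
\item[(W2)] as a bipartite graph between rows and columns, $E$ has degrees at most $2\rho^{-2}$ and no cycle of length at most $2R$;
\item[(W3)] if $(i,j)$ and $(i,l)$ belong to $E$, then $j$ and $l$ are not adjacent in $G_0$.
\end{enumerate}
The \emph{strength} of the witness is $w=\rho^2|E|$. We show in three lemmas that $\varphi(\delta)\ge cnw$ with high probability.

Let $\E_j$ be conditional expectation given $x_{-j}$ under $N(0,\Sigma)$. Write $\|\cdot\|_2$ for the norm of $L^2\{N(0,\Sigma)\}$, and put $v_i(x)=\min\{1,(\delta_i^Tx)^2\}$.

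\begin{lemma}\label{lem:energy}
For a suitable universal $R_0$, if $\delta$ has a witness of strength $w$ and $\|f\|_2=1$, then
\[
\sum_j\|f-\E_jf\|_2^2+\sum_i\|fv_i^{1/2}\|_2^2\ge cw .
\]
\end{lemma}

\begin{proof}
Write $\mathcal E_j=\|f-\E_jf\|_2^2$, and denote the two sums by $\mathcal E$ and $\mathcal V$. Let $\langle\cdot\rangle$ be expectation under the density $f^2$.

\emph{Step 1: a test matrix.} Put $B_{ij}=a_0\rho^2/\delta_{ij}$ on $E$ and $B_{ij}=0$ elsewhere, so that $|B_{ij}|\le\rho$. By (W2), a closed walk of length $2R$ in $E$ traces a tree. It is determined by one of at most $4^R$ Dyck paths and by its $R$ steps away from the root. Hence
\[
\tr\{(BB^T)^R\}\le\rho^{2R}4^R|E|(2\rho^{-2})^{R-1}\le8^Rw .
\]
Split the singular value decomposition as $B=B'+B''$, where $B''$ carries the singular values above $4$. With $\vartheta^2=2^{4-R_0}\le1$,
\begin{equation}\label{eq:B}
\|B'\|\le4,\qquad\|B''\|_F^2\le16^{1-R}8^Rw\le\vartheta^2w/d^3,\qquad\|B''\|\le\|B\|\le2d .
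\end{equation}
Both matrices vanish outside the rows and columns that meet $E$.

\emph{Step 2: resampling one coordinate.} Let $g_j=(\Omega x)_j$, which is standard normal given $x_{-j}$. Put $\chi_j=1\{|g_j|\le1\}$ and $h_j=g_j\chi_j$. Let $\bar\E_j$ be conditional expectation given $(x_{-j},\chi_j)$. Suppose that a bounded function $u$ oscillates by at most $\omega$ as $x_j$ varies over $\{\chi_j=1\}$, with $x_{-j}$ fixed. Then
\begin{equation}\label{eq:resample}
|\langle h_ju\rangle-\langle\bar\E_j(h_ju)\rangle|\le4\mathcal E_j^{1/2}\big(\langle u^2\rangle^{1/2}+\omega\big).
\end{equation}
To see this, put $\psi=h_ju-\bar\E_j(h_ju)$ and $\bar f=\bar\E_jf$. Then $\langle\psi\rangle=\E\{(f-\bar f)(f+\bar f)\psi\}$ and $\|f-\bar f\|_2^2\le\mathcal E_j$. Let $u^*$ be $\chi_j$ times the supremum of $|u|$ over those $x_j$ with $\chi_j=1$. It is a function of $(x_{-j},\chi_j)$, so $\|\bar fu^*\|_2\le\|fu^*\|_2$. Since $|\psi|\le2u^*$ and $u^*\le|u|+\omega$, (\ref{eq:resample}) follows.

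\emph{Step 3: the size of $B'h$.} Let $A=B'^TB'=B^TB-B''^TB''$ and $\mathcal H=\langle\|B'h\|^2\rangle=\sum_j\langle h_j(Ah)_j\rangle$. The function $h_l$ involves $x_j$ only if $l\in\{j\}\cup\nb_j(G_0)$. Let $\omega_j'$ be the sum of $|A_{jl}|$ over these $l$. By (W3), $(B^TB)_{jl}=0$ for $l\in\nb_j(G_0)$. The diagonal entries of $B^TB$ are at most $2$ and have sum at most $w$. Thus (\ref{eq:B}) gives
\[
\sum_j\omega_j'\le w+(d+1)\|B''\|_F^2\le Cw,\qquad\sum_j\omega_j'^2\le4w+2(d+1)\|B''\|^2\|B''\|_F^2\le Cw .
\]
Since $\bar\E_jh_j=0$, we have $|\bar\E_j\{h_j(Ah)_j\}|\le\omega_j'$. Also $(Ah)_j$ oscillates by at most $2\omega_j'$, and $\|Ah\|\le4\|B'h\|$. Summing (\ref{eq:resample}) gives $\mathcal H\le Cw+C\mathcal E^{1/2}(\mathcal H^{1/2}+w^{1/2})$. Therefore
\begin{equation}\label{eq:H}
\mathcal H\le C(w+\mathcal E).
\end{equation}

\emph{Step 4: the main term.} Put $\zeta_i=\sin(\delta_i^Tx)$, $u=B'^T\zeta$ and $\mathcal M=\sum_j\langle\bar\E_j(h_ju_j)\rangle$. We may write $\delta_i^Tx=b_{ij}+\delta_{ij}g_j$, where $b_{ij}$ is a function of $x_{-j}$. With $\tau(a)=\E\{g_j\sin(ag_j)\mid\chi_j=1\}$,
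\[
\mathcal M=\sum_{i,j}B'_{ij}\,\tau(\delta_{ij})\,\langle\chi_j\cos b_{ij}\rangle .
\]
Here $|\tau|\le1$ and $\tau(0)=0$. Replacing $B'$ by $B$ therefore changes the sum by at most $\|B''\|_F(2d|E|)^{1/2}\le2\vartheta w$. For $(i,j)\in E$ we have $c\rho^2\le B_{ij}\tau(\delta_{ij})\le\rho^2$. Moreover, $|b_{ij}|\le|\delta_i^Tx|+1$ when $\chi_j=1$, so that $\chi_j\cos b_{ij}\ge\chi_j/3-Cv_i$. Since $\E_j\chi_j>2/3$, we also have
\[
\langle\chi_j\rangle\ge\tfrac12\|\chi_j\E_jf\|_2^2-\mathcal E_j\ge\tfrac13-2\mathcal E_j .
\]
The degree bounds in (W2) now give $\mathcal M\ge(c-2\vartheta)w-C(\mathcal E+\mathcal V)$, with $c$ independent of $R_0$. We fix $R_0$ so that $\vartheta\le c/4$.

For an upper bound, note that on $\{\chi_j=1\}$ the function $u_j$ oscillates by at most $\omega_j=2\sum_i|B'_{ij}|\min(1,|\delta_{ij}|)$. If column $j$ has degree $d_j$ in $E$, then $\omega_j\le2\rho^2d_j+2(2d)^{1/2}\|B''e_j\|$. Hence $\sum_j\omega_j^2\le Cw$. Also $\|u\|\le4\|\zeta\|$ and $\langle\|\zeta\|^2\rangle\le\mathcal V$. By (\ref{eq:resample}) and (\ref{eq:H}),
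\[
\mathcal M\le\langle\zeta^TB'h\rangle+C\mathcal E^{1/2}(\mathcal V^{1/2}+w^{1/2})\le C(\mathcal E+\mathcal V)+C\{w(\mathcal E+\mathcal V)\}^{1/2}.
\]
Comparing the two bounds on $\mathcal M$ proves the lemma.
\end{proof}

Lemma \ref{lem:energy} concerns the equilibrium law. The next lemma limits the part of the information that can come from a random starting point. It involves neither $p$ nor the spectrum of $\Omega$.

\begin{lemma}\label{lem:transient}
Run the noiseless dynamics from a point with law $N(0,\Sigma)$. Let $\Gamma$ be the covariance matrix, given the schedule, of its jumps at the updates of a fixed set $S$ of nodes. Then for all $\theta>0$,
\[
\E\det(\mathrm{Id}+\theta\Gamma)^{1/2}\le\exp(C\theta|S|\log^2n).
\]
\end{lemma}

\begin{proof}
Put $\nu_u=1\{I_u\in S\}P_1\cdots P_{u-1}e_{I_u}$. If $I_u\in S$, the jump at time $u$ is $-\nu_u^T\Omega m^0$. After padding with zeros, we thus have $\Gamma_{uv}=\nu_u^T\Omega\nu_v$. Let $a^2=\theta\{2+\log(1+n)\}$ and $a_u=a(1+u/p)^{-1/2}$. Let $Y_t$ be the $p\times N$ matrix whose $u$th column is $a_u1\{I_u\in S\}P_{t+1}\cdots P_{u-1}e_{I_u}$ for $u>t$, and zero for $u\le t$. Define
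\[
Q_t=\mathrm{Id}+Y_t^T(\mathrm{Id}+\Omega)Y_t+\sum_{v=t+1}^NJ_v,\qquad J_v=\frac2pY_v^T\Omega Y_v .
\]
The matrices $Y_t$ and $Q_t$ depend only on $I_{t+1},\ldots,I_N$, and $Q_N=\mathrm{Id}$. We reveal the schedule backwards.

Let $l=I_t$, $y=Y_t^Te_l$, $g=Y_t^T\Omega e_l$ and $A=Q_t+J_t$. The passage from $Q_t$ to $Q_{t-1}$ has two stages. First, $J_t$ is added and $Y_t$ is replaced by $P_lY_t=Y_t-e_lg^T$. This produces $Q'=A-yg^T-gy^T$, and
\[
\frac{\det Q'}{\det A}=(1-y^TA^{-1}g)^2-(y^TA^{-1}y)(g^TA^{-1}g)\le1-2y^TA^{-1}g .
\]
The average of the right side over $l$ is $1-\tr(A^{-1}J_t)$. This is at most $\det(A-J_t)/\det A$, because the eigenvalues of $A^{-1}J_t$ lie in $[0,1)$. Hence the conditional mean of $\det Q'$ is at most $\det Q_t$. Second, column $t$ is inserted. By Fischer's inequality, this multiplies the determinant by at most $1+2a_t^21\{I_t\in S\}$. Consequently $\det Q_0/\prod_t(1+2a_t^21\{I_t\in S\})$ has mean at most one. The Cauchy--Schwarz inequality gives
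\[
\E(\det Q_0)^{1/2}\le\exp\Big(\frac{|S|}p\sum_ta_t^2\Big)\le\exp(C\theta|S|\log^2n).
\]

It remains to show that $Q_0\succeq\mathrm{Id}+\theta\Gamma$. For $\lambda\in\mathbb R^N$, put $r_v=\sum_{u>v}a_u\lambda_u\nu_u=P_1\cdots P_vY_v\lambda$. Then $\|r_v\|_\Omega\le\|Y_v\lambda\|_\Omega$. Summation by parts gives $\sum_u\lambda_u\nu_u=r_0/a_1+\sum_{v=1}^{N-1}(a_{v+1}^{-1}-a_v^{-1})r_v$. Since $0\le a_{v+1}^{-1}-a_v^{-1}\le\{2ap(1+v/p)^{1/2}\}^{-1}$, another use of the Cauchy--Schwarz inequality yields
\[
\lambda^T\Gamma\lambda\le\frac{2+\log(1+n)}{a^2}\Big(\|r_0\|_\Omega^2+\frac2p\sum_{v\ge1}\|r_v\|_\Omega^2\Big)\le\frac{\lambda^T(Q_0-\mathrm{Id})\lambda}{\theta}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fixed}
Suppose that $n\ge C_0d^{14}$, that $\max_{i,j}|\delta_{ij}|\le n^{1/20}$, and that $\delta$ has a witness of strength $w$. Then
\[
\Pp\big(\mathcal A\cap\{\varphi(\delta)<cnw\}\big)\le2e^{-cnw}.
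\]
\end{lemma}

\begin{proof}
Deleting rows can only decrease $\varphi$, so assume that every non-zero row meets the witness $E$. The set $S$ of non-zero columns then satisfies $|S|\le2d|E|\le2d^3w$.

We first use the classical Feynman--Kac bound in terms of the Dirichlet form; see \citet{Wu} for its continuous-time version. Consider the operator $\mathcal K=p^{-1}\sum_ie^{-(\delta_i^Tx)^2/2}\,\E_i$. Since $\delta_{ii}=0$, it is self-adjoint and non-negative on $L^2\{N(0,\Sigma)\}$. For $\|f\|_2=1$,
\[
1-\E(f\mathcal Kf)\ge\frac1p\sum_i\big\{\|f-\E_if\|_2^2+c\|v_i^{1/2}\E_if\|_2^2\big\}\ge\frac{c_1w}p ,
\]
where $c_1>0$ is universal. The last step uses $\|fv_i^{1/2}\|_2^2\le2\|f-\E_if\|_2^2+2\|v_i^{1/2}\E_if\|_2^2$ and Lemma \ref{lem:energy}. For $f_0(x)=e^{-\|x_S\|^2/2}$ we obtain $\E(f_0\mathcal K^Nf_0)\le e^{-c_1nw}\,\E f_0$.

For this proof only, start the chain from the centered Gaussian law with density proportional to $f_0$ relative to $N(0,\Sigma)$. Its covariance is at most $\Sigma$, and its coordinates in $S$ have variance at most one. With $\varphi^+=\Phi(o,X_S^N)$, the last inequality reads $\E e^{-\varphi^+/2}\le e^{-c_1nw}$. Thus
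\begin{equation}\label{eq:plus}
\Pp(\varphi^+\le c_1nw)\le e^{-c_1nw/2}.
\end{equation}

We now compare $\varphi^+$ with $\varphi(\delta)$ on $\mathcal A$. The decomposition $X=W+m$ gives $o=o^W+o^m$, and $\Phi(o^W)=\varphi(\delta)$. For $l\in S$, the standard deviation of $m_l^t$ is at most $1+2n$. In particular, $\Phi(X_S^N)\le C|S|\log n$.

For each $l\in S$, there are at most $6dn$ times $t$ at which $I_t=l$ or $\delta_{I_tl}\ne0$. Divide them into at most $7dn/H$ consecutive blocks, each with at most $H=\lceil n^{3/10}\rceil$ elements. At such a time $t$, write $m_l^{t-1}$ as its value just before the block plus the jumps of $l$ made earlier in the block. This gives $o^m=o'+o''$.

The vector $o'$ is a linear function of at most $7dn|S|/H$ variables, and its covariance has trace at most $|S|n^C$. By (\ref{eq:Phi}), $\Phi(o')\le Cd|S|n^{7/10}\log n$.

The vector $o''$ is obtained from the jumps of $m$ on $S$ by a matrix with at most $2dH$ non-zero entries in each row and $H$ in each column. Its entries are at most $n^{1/20}$ in absolute value, so its squared norm is at most $\theta=8dn^{7/10}$. Hence $\Phi(o'')\le\log\det(\mathrm{Id}+\theta\Gamma)$. By Lemma \ref{lem:transient} and Markov's inequality, this is at most $C\theta|S|\log^2n+c_1nw/16$, except with probability $e^{-c_1nw/32}$.

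By (\ref{eq:Phi}), $\varphi^+\le2\varphi(\delta)+4\Phi(o')+4\Phi(o'')+\Phi(X_S^N)$. Outside the two exceptional events, we therefore have
\[
2\varphi(\delta)\ge nw\big(\tfrac34c_1-Cd^4n^{-3/10}\log^2n\big).
\]
Since $d^4\le n^{2/7}$, $2/7<3/10$ and $n\ge C_0$, the right side is at least $c_1nw/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Assumption \ref{as:2} implies
\begin{equation}\label{eq:n}
\kappa^2n\ge C_1\{\log(p/\epsilon)+d^2\log n\},
\end{equation}
where $C_1$ can be made arbitrarily large by the choice of $C_0$. We first make Lemma \ref{lem:fixed} uniform over the competing models.

\begin{lemma}\label{lem:uniform}
Under Assumptions \ref{as:1} and \ref{as:2}, there is a set of schedules $\mathcal A'\subset\mathcal A$ with $\Pp(\mathcal A\setminus\mathcal A')\le\epsilon/3$ on which
\[
\varphi(\delta)\ge cn\kappa^2q-Cn\ell(s)\qquad\text{for all }G\in\mathcal G,\text{ all }s,\text{ and all }\delta\in\Delta(G,s).
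\]
\end{lemma}

\begin{proof}
Since $\varphi\ge0$ and $\ell(s)\ge z$, we need only consider pairs $(G,Z)$ with $z<\kappa^2q$. For such a pair, consider the matrices $\delta^\circ$ with the following properties: they are supported on the edges of $G\cup G_0$ and on the rows $V(F)$; their entries are multiples of $n^{-4}$ bounded by $n^{1/20}$; and they have a witness of strength at least $\eta^2q/4$. By Lemma \ref{lem:count}, all pairs with a given $q$ contribute at most $\exp\{Cq(\log p+d^2\log n)\}$ such matrices. Lemma \ref{lem:fixed}, (\ref{eq:n}) and a union bound over $q\ge1$ give a set $\mathcal A'$ of the required probability on which all of them satisfy
\begin{equation}\label{eq:net}
\varphi(\delta^\circ)\ge cn\eta^2q .
\end{equation}
Now take $\delta\in\Delta(G,s)$, and delete its rows outside $V(F)$. We reduce it to a matrix covered by (\ref{eq:net}).

\emph{Large columns.} By (\ref{eq:slab}), $|\delta_{il}|\le2^{14}$ if $l\notin Z$, and $|\delta_{il}|\le1+2^{10}/s_l$ if $l\in Z$. Moreover, $|\delta_{ij}|\ge2^{-13}\kappa$ for both orientations of each edge of $F$. Let $Z'$ be the set of columns that contain an entry above $n^{1/20}$ in absolute value. Then $Z'\subset Z$ and $|Z'|\log n\le C\ell(s)$. Let $\delta'$ be $\delta$ with these columns deleted, and let $o'$ be the corresponding vector.

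Given the schedule, $o-o'$ lies in a subspace of dimension at most $r=3n|Z'|$, because each coordinate takes at most $2n+1$ values. The vectors $o$ and $o'$ have the same projection on the orthogonal complement of this subspace, and $\tr\Cov(o'\mid I)\le qn^C$. If $r>0$, then (\ref{eq:Phi}) gives
\begin{equation}\label{eq:columns}
\varphi(\delta')\le\varphi(\delta)+r\log(1+qn^C/r)\le\varphi(\delta)+Cn\ell(s)+q .
\end{equation}
The resulting bound is trivial if $r=0$.

\emph{Rescaling.} The $2q$ oriented edges of $F$ satisfy (W2) and (W3) at level $\eta$, by (F1)--(F3). If $\kappa\ge1/d$, put $\delta''=2^{-14}\delta'$. These oriented edges then form a witness for $\delta''$.

If $\kappa<1/d$, obtain $\delta''$ by multiplying row $i$ of $\delta'$ by $\min\{\eta/\kappa,1/\max_l|\delta'_{il}|\}$. Call a row \emph{light} if its factor is $\eta/\kappa$. If the light rows contain at least $q$ oriented edges of $F$, these form a witness of strength at least $\eta^2q$. Otherwise at least $q/(2d)$ rows are not light, and each of them contains an entry of absolute value one. At least $q/(4d^2)$ such entries can be chosen in distinct rows and distinct columns. They form a witness of level one and strength at least $\eta^2q/4$.

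\emph{Rounding.} In every case the rows were multiplied by at most $\eta/\kappa$, so $\varphi(\delta')\ge(\kappa/\eta)^2\varphi(\delta'')$. Round $\delta''$ towards zero to a matrix $\delta^\circ$ on the grid. The entries of $\delta''$ on the witness are at least twice the lower bound in (W1), so the witness is preserved. By (\ref{eq:Phi}),
\[
\varphi(\delta^\circ)\le2\varphi(\delta'')+2\varphi(\delta^\circ-\delta'')\le2\varphi(\delta'')+2q .
\]
Together with (\ref{eq:net}) and (\ref{eq:columns}), this gives $\varphi(\delta)\ge cn\kappa^2q-Cn\ell(s)-2q$. The last term is absorbed by (\ref{eq:n}).
\end{proof}

We can now sum the posterior ratios. Since $\varphi\ge0$, the lower bound in Lemma \ref{lem:uniform} remains valid when multiplied by a small positive constant. Lemmas \ref{lem:count} and \ref{lem:ratio} then show that on $\mathcal A'$,
\begin{equation}\label{eq:EPR}
\E\{1_{\mathcal B}PR(G,s)\mid I\}\le\exp\big[Cd^2(q+z)\log n-cn\{\kappa^2q+\ell(s)\}\big].
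\end{equation}
Group the pairs $(G,s)$ according to $\tilde s$. The total mass of the pairs with $(G,Z)\ne(G_0,\emptyset)$, divided by the mass of those with $(G,Z)=(G_0,\emptyset)$, is at most
\begin{equation}\label{eq:sum}
\mathcal S=\sum_{(G,Z)\ne(G_0,\emptyset)}\ \sum_{s_Z}\ \max_{s_{Z^c}}PR(G,s).
\end{equation}
The mass in the denominator is positive and finite. By (\ref{eq:PR}), the ratio $PR(G,s)$ involves the scales of at most $(2d+1)|U|$ vertices. Each scale outside $Z$ has at most six possible values, so replacing the maximum by a sum costs a factor of at most $6^{(2d+1)|U|}$. Also $\sum_{s_Z}e^{-cn\ell(s)}\le e^{-cnz}$. Note that $q+kz\le\kappa^{-2}(\kappa^2q+z)$. Lemma \ref{lem:count}, (\ref{eq:n}) and (\ref{eq:EPR}) now give, on $\mathcal A'$,
\[
\E(1_{\mathcal B}\mathcal S\mid I)\le\sum_{(q,z)\ne(0,0)}\exp\big\{C(q+kz)(\log p+d^2\log n)-cn(\kappa^2q+z)\big\}\le\epsilon^2/3 .
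\]
By Markov's inequality and (\ref{eq:events}), $\mathcal S\le\epsilon$ with probability at least $1-\epsilon$. On this event, $\pi(G_0\mid\bm X)\ge1/(1+\epsilon)\ge1-\epsilon$. \qed

\subsection{Proofs of Theorems \ref{thm:minimax} and \ref{thm:moderate}}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
The upper bound is Corollary \ref{cor:mode} with $\epsilon=1/3$. For the lower bound, take $x=0$ and $\lfloor p/2\rfloor$ models with unit diagonal, each having a single edge of weight $\kappa$ in a different position. In these models every coordinate has second moment at most $(1-\kappa^2)^{-1}$ at all times. By the chain rule, the Kullback--Leibler divergence of each trajectory law from that of the empty graph is at most $n\kappa^2/(1-\kappa^2)\le2n\kappa^2$. By Fano's inequality, every estimator has error probability at least $1-(2n\kappa^2+\log2)/\log\lfloor p/2\rfloor$ under one of the models. For $p\ge8$, this exceeds $1/3$ unless $n\ge c\kappa^{-2}\log p$.
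\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moderate}]
Assumption \ref{as:3} implies $\kappa^2n\ge C_1d^2\{\log(p/\epsilon)+\log n\}$, with $C_1$ as large as we wish. In this range we can replace Lemma \ref{lem:uniform} by an argument based on quiet neighborhoods, in the spirit of \citet{BGS}, \citet{SWMM} and \citet{TD}.

Let $A$ be a set of at most $4d+2$ vertices, and let $i\ne j$ belong to $A$. The labels that fall in $A$ form an independent uniform sequence, whose length on $\mathcal A$ is at least $|A|n/2$. Apply Chernoff's bound to its first $\lfloor|A|n/4\rfloor$ disjoint consecutive pairs. Outside an event of probability $e^{-cn/d}$, the label $j$ is immediately followed by $i$ in this sequence at least $cn/d$ times. Let $\mathcal A'\subset\mathcal A$ be the event that this holds for all $(A,i,j)$. A union bound gives $\Pp(\mathcal A\setminus\mathcal A')\le\epsilon/3$.

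Let $q'$ be the number of edges of $D$ that avoid $Z$, and let $\delta\in\Delta(G,s)$. For an orientation $(i,j)$ of one of these edges, let $A$ consist of $i$, $j$ and their neighbors in $G\cup G_0$. Suppose that $I_t=j$, $I_u=i$, and no label in $A$ occurs strictly between times $t$ and $u$. Then $o_1,\ldots,o_{u-1}$ do not involve $\xi_t$, while $o_u$ contains $\xi_t$ with coefficient $\delta_{ij}$. So $o_u$ has variance at least $\delta_{ij}^2\ge c\kappa^2$ given the schedule and all other innovations. The time $u$ determines $(i,j)$. Expanding the determinant as a product of successive conditional variances, we obtain on $\mathcal A'$
\[
\varphi(\delta)\ge cn\kappa^2q'/d .
\]

There are at most $p^{2q'}(p+1)^{(d+1)z}$ pairs $(G,Z)$ with given $(q',z)$, and $|U|\le2q'+(2d+1)z$. Bounding (\ref{eq:sum}) by Lemma \ref{lem:ratio} as before, we find that on $\mathcal A'$,
\[
\E(1_{\mathcal B}\mathcal S\mid I)\le\sum_{(q',z)\ne(0,0)}\exp\big\{C(q'+dz)(\log p+d\log n)-cn(\kappa^2q'/d+z)\big\}\le\epsilon^2/3 .
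\]
Markov's inequality and (\ref{eq:events}) complete the proof.
\end{proof}

\section{Discussion}\label{sec:disc}

We have determined, up to universal constants, the trajectory length needed to recover a Gaussian graphical model from its Glauber dynamics when $\kappa\le1/2$ and $p$ is large relative to $d$ and $1/\kappa$. The answer is $p\kappa^{-2}\log p$, whatever the degree, the conditioning or the starting point. Two questions remain. First, when $\log p$ is below the threshold in Theorem \ref{thm:minimax}, our upper bounds need not match the lower bound, and we do not know the correct additive term. Second, the posterior (\ref{eq:post}) is a sum over a very large set of graphs. We do not know whether a polynomial-time procedure can attain the same rate.

\end{document}
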